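\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LM}{\mathbb{L}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title[A sharp existence criterion for entire spacelike radial graphs]{A sharp existence criterion for entire spacelike radial graphs with prescribed mean curvature in the Lorentz--Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
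We give a necessary and sufficient condition for the existence of an entire spacelike hypersurface in $\LM^{m+1}$ that is asymptotic to a light cone and has prescribed mean curvature. The curvature may decay or grow at infinity. It is subject only to a Harnack-type inequality, whose exponent we show to be optimal. We also determine the height of every solution up to a bounded error, estimate its tilt, and find the critical rates of decay and growth. These results contain the existence theorem of Cora, Iacopetti and Maniscalco, and answer their question whether the prescribed curvature can tend to zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $m\ge2$, and let $\LM^{m+1}$ be $\R^{m+1}$ with the metric $\eta=-(dx^0)^2+(dx^1)^2+\dots+(dx^m)^2$. The chronological future of the origin $o$ is the open cone $I^+(o)=\{x^0>|x|\}$. It contains the unit hyperboloid $\h^m$, whose induced metric $h$ is hyperbolic. We write $d$ for the distance of $h$, and set
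\[
s(q):=d(q,E_0),\qquad E_0=(1,0,\dots,0).
\]
The \emph{radial graph} of $u\in C^2(\h^m)$ is $\Sigma_u=\{e^{u(q)}q\,;\ q\in\h^m\}$. It is spacelike exactly when $|Du|<1$, and then we call $u$ spacelike. Its \emph{tilt function} $w_u$ and its normalized mean curvature $H_u$ are given by
\[
w_u=\frac1{\sqrt{1-|Du|^2}},\qquad e^uH_u=\M u:=\frac1m\div_h(w_uDu)+w_u ,
\]
see \cite[Section 2.3]{CIM}. Following \cite{CIM}, we call a spacelike hypersurface $\Sigma$ \emph{asymptotic to the light cone} (ALC) if its domain of dependence $\mathcal D(\Sigma)$ is $I^+(o)$. Such a hypersurface is a radial graph. It is also the graph of a function $f:\R^m\to\R$ with $f(x)-|x|\to0$ at infinity \cite[Lemma 2.4]{CIM}.

Given a function $\bar H$ on $I^+(o)$, put $\Theta(q,t):=e^t\bar H(e^tq)$. The ALC hypersurfaces with mean curvature $\bar H$ correspond to the spacelike solutions $u\in C^2(\h^m)$ of
\begin{equation}\label{eq:P}
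\begin{cases}
\M u=\Theta(q,u)&\text{on }\h^m,\\
\mathcal D(\Sigma_u)=I^+(o).
\end{cases}
\end{equation}

The Dirichlet problem for bounded mean curvature was solved by Bartnik and Simon \cite{BS}; for curved spacetimes see \cite{Ger,Bar}. Entire hypersurfaces of constant mean curvature were constructed by Treibergs \cite{Tre} and classified by Bonsante, Seppi and Smillie \cite{BSS}. Bayard and Delano\"e \cite{BD} studied ALC radial graphs of prescribed scalar curvature. Ren, Wang and Xiao \cite{RWX} obtained entire graphs with prescribed values at null infinity for a class of curvature functions lying between two positive constants. The closest result to ours is the following Lorentzian version of a theorem of Treibergs and Wei \cite{TW}, due to Cora, Iacopetti and Maniscalco.

\begin{Theorem}[{\cite[Theorem 1.3]{CIM}}]\label{thm:CIM}
Let $\bar H\in C^{1,\alpha}(I^+(o))$ be positive, and suppose that
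\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $\partial_t\Theta\ge0$;
\item $\bar H$ is bounded in $C^1(I^+(o))$;
\item $\Theta(\cdot,\ln l)<1<\Theta(\cdot,\ln L)$ for some $0<l\le1\le L$.
\end{enumerate}
Then \eqref{eq:P} has a solution with $\ln l\le u\le\ln L$ and $w_u\in L^\infty(\h^m)$.
\end{Theorem}

In the model case $\bar H(e^tq)=\cH(q)$, these assumptions force $\cH$ to lie between two positive constants. The authors of \cite{CIM} ask whether this is necessary, and in particular whether $\cH$ may tend to zero. They show that it cannot do so too quickly: a bounded mean curvature is never in $L^p(\Sigma_u)$ for $1\le p\le m$ \cite[Theorem 1.6]{CIM}. Our aim is to find the exact condition for solvability.

\subsection{Main results}
Our structural hypothesis is a one-sided Harnack inequality along causal directions.

\begin{Definition}
A continuous function $W:\h^m\times\R\to(0,\infty)$ is a \emph{tempered weight} if there are $K\ge1$ and $\eps\in(0,\frac12]$ such that
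\begin{equation}\label{eq:T}
W(q,t)\le K e^{d(q,q')-\eps(t'-t)}\,W(q',t')\qquad\text{whenever } t'-t\ge d(q,q').
\end{equation}
\end{Definition}

For example, $\Theta$ is tempered if $\bar H$ is continuous, positive and non-decreasing along future causal curves. For a positive continuous $W$, let $\cS(W)$ be the set of Lipschitz functions $v:\h^m\to\R$ with
\[
|Dv|\le1-W(q,v)^{-2}\qquad\text{a.e. in }\h^m,
\]
and define
\[
U_W(q):=\inf\{v(q)\,;\ v\in\cS(W)\},\qquad \inf\emptyset=+\infty .
\]
Our main theorem says that this first-order object governs \eqref{eq:P}. All limits on $\h^m$ are taken as $s\to\infty$.

\begin{Theorem}\label{thm:main}
Let $\bar H\in C^{0,\alpha}_{\rm loc}(I^+(o))$, and assume that $K^{-1}W-K\le\Theta\le KW$ for a tempered weight $W$. Then \eqref{eq:P} has a solution if and only if
\[
U_W\text{ is finite}\qquad\text{and}\qquad s-|U_W|\to+\infty .
\]
Moreover, there is $C=C(m,K,\eps)$ such that every solution satisfies
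\[
|u-U_W|\le C,\qquad w_u\le W(q,u+C)\qquad\text{on }\h^m .
\]
\end{Theorem}

In the model case the criterion is an integral test along geodesics. For a positive function $\cH$ on $\h^m$, set
\[
V(q):=\sup_\gamma\int_0^\infty\frac{e^{-2\sigma}}{\cH(\gamma(\sigma))^2}\,d\sigma\in(0,\infty],
\]
where $\gamma$ runs over the unit-speed geodesic rays starting at $q$. We call $\cH$ \emph{essentially radial} if $\cH/\kappa(s)$ lies between two positive constants for some continuous $\kappa>0$.

\begin{Theorem}\label{thm:model}
Let $\bar H(e^tq)=\cH(q)$, where $\cH\in C^{0,\alpha}_{\rm loc}(\h^m)$ is positive and
\begin{equation}\label{eq:A}
\cH(q)\le Ke^{A\,d(q,q')}\cH(q')\qquad\text{for all }q,q'\in\h^m,
\end{equation}
with $K\ge1$ and $0\le A<2$. Then \eqref{eq:P} has a solution if and only if
\begin{equation}\label{eq:V}
e^{-2s}V\to0\qquad\text{and}\qquad e^{2s}V\to\infty .
\end{equation}
Every solution satisfies $C^{-1}V\le e^{2u}\le CV$ and $w_u\le C\cH\sqrt V$, with $C=C(m,K,A)$. Condition \eqref{eq:V} always holds if $A<1$. If $\cH$ is essentially radial, it is equivalent to
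\begin{equation}\label{eq:rad}
\int_0^\infty\frac{e^{-2\sigma}}{\kappa(\sigma)^2}\,d\sigma<\infty
\qquad\text{and}\qquad
\int_0^\infty\frac{e^{2\sigma}}{\kappa(\sigma)^2}\,d\sigma=\infty .
\end{equation}
\end{Theorem}

One would like this criterion to hold for every positive $\cH$. It does not, and the range $A<2$ is optimal for each of the two implications.

\begin{Theorem}\label{thm:optimal}
For every $m\ge2$ there are positive radial functions $\cH_1,\cH_2$, with $\ln\cH_i$ Lipschitz of constant $2$, such that:
\begin{enumerate}[label=$(\roman*)$]
\item for $\cH_1$, problem \eqref{eq:P} has a solution although $V\equiv\infty$;
\item for $\cH_2$, problem \eqref{eq:P} has no solution although \eqref{eq:V} holds.
\end{enumerate}
\end{Theorem}

For arbitrary $\bar H$ we do not have a single criterion, only separate necessary and sufficient conditions (Corollary \ref{cor:height} and Proposition \ref{prop:existence}). These still identify the critical rates of decay and growth, with no structural hypothesis.

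\begin{Theorem}\label{thm:rates}
Let $c_1,c_2>0$ and $\theta>\frac12$.
\begin{enumerate}[label=$(\roman*)$]
\item Problem \eqref{eq:P} has a solution for every $\bar H\in C^{0,\alpha}_{\rm loc}(I^+(o))$ such that, with $s=s(q)$,
\[
c_1e^{-s}(1+s)^{\theta}\le\bar H(e^tq)\le c_2e^{s}(1+s)^{1/2}\qquad\text{for all }q,t.
\]
\item No spacelike ALC hypersurface $\Sigma_u$ of class $C^2$ has $H_u\le c_2e^{-s}(1+s)^{1/2}$ outside a compact set, and none has $H_u\ge c_1e^{s}(1+s)^{\theta}$ outside a compact set.
\end{enumerate}
\end{Theorem}

We also recover Theorem \ref{thm:CIM} without positivity, without (H1), and without any bound on derivatives.

\begin{Corollary}\label{cor:CIM}
Let $0<l\le1\le L$. Suppose that $\bar H\in C^{0,\alpha}_{\rm loc}(I^+(o))$ is bounded on $\{e^tq\,;\ l\le e^t\le L\}$ and that $\Theta(\cdot,\ln l)\le1\le\Theta(\cdot,\ln L)$. Then the conclusion of Theorem \ref{thm:CIM} holds.
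\end{Corollary}

Uniqueness is proved in \cite[Theorem 1.4]{CIM} among solutions with bounded height and bounded tilt. Since our estimates hold for all solutions, the next statement needs no such restriction.

\begin{Theorem}\label{thm:uniqueness}
In the setting of Theorem \ref{thm:model}, assume \eqref{eq:V} and let $\ln\cH$ be uniformly continuous. If $\int_\gamma(\cH^2V)^{-1}=\infty$ along every divergent curve $\gamma$ in $\h^m$, then the solution of \eqref{eq:P} is unique. This integral condition is automatic if $A<1$ or if $\cH$ is essentially radial.
\end{Theorem}

We do not know whether the integral condition can be dropped in general.

\bigskip

As in \cite{Tre,CIM}, we construct the solution as a limit of solutions to Dirichlet problems. However, hyperboloids no longer serve as barriers, and the equation need not be uniformly elliptic. For instance, if $\cH=e^{-s}(1+s)$ then $u/s\to1$, so the tilt is unbounded.

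We use two Hopf-type comparisons instead. The first shows that the minimum of $u$ over balls of a fixed large radius belongs to $\cS(W)$, up to an additive constant. It can be read as a quantitative form of the theorem on the extension of light segments in \cite[Theorem 3.2]{BS}. The second bounds the maximum of $u$ over unit balls by any element of $\cS(W)$, again up to a constant. We then estimate the tilt by the two-point method of Ishii and Lions \cite{IL} (see also \cite{AC}), which does not differentiate the equation. The link between $U_W$ and $V$ is the dynamic programming principle of optimal control.

The paper is arranged as follows. Section \ref{sec:prelim} collects elementary facts, and Section \ref{sec:estimates} contains the height and gradient estimates. The existence and non-existence results are proved in Section \ref{sec:existence}. The counterexamples and uniqueness are treated in Section \ref{sec:last}.

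\subsection*{Notation}
\begin{itemize}[left=0pt]
\item[$-$] $B_r(p)$ is the open geodesic ball of $\h^m$ with centre $p$, and $B_r=B_r(E_0)$.
\item[$-$] $D$, $\Delta$ and $\langle\cdot,\cdot\rangle$ refer to $h$. Geodesics have unit speed unless stated otherwise.
\item[$-$] $C$ and $c$ are positive constants that may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Spacelike radial graphs}
We identify $I^+(o)$ with $\h^m\times\R$ through $(q,t)\mapsto e^tq$, so that $\eta=e^{2t}(h-dt^2)$. With $X=w_uDu$, the operator $\M$ has the non-divergence form
\begin{equation}\label{eq:nondiv}
\Delta u+D^2u(X,X)=m\Big(\frac{\M u}{w_u}-1\Big).
\end{equation}
Hence, for spacelike $u$ and $\psi$, we have $\M u\ge\M\psi$ at an interior minimum of $u-\psi$, and $\M u\le\M\psi$ at an interior maximum.

If $\psi$ depends only on $\rho=d(\cdot,p)$ and we write $\psi'=a/\sqrt{1+a^2}$, then
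\begin{equation}\label{eq:radial}
m\M\psi=a'+(m-1)a\coth\rho+m\sqrt{1+a^2}.
\end{equation}
We shall also use the inequalities
\begin{equation}\label{eq:slope}
1-\frac1{2a^2}<\frac a{\sqrt{1+a^2}}\le1-\frac1{4a^2}\qquad\text{for }a\ge1 .
\end{equation}

The following is a special case of \cite[Theorems 3.6 and 4.1]{BS}. Let $G$ be a compactly supported $C^{0,\alpha}$ function on $\LM^{m+1}$, and let $\Omega\subset\R^m$ be a ball. For any constant boundary value there is $f\in C^{2,\alpha}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ taking that value, with $|\nabla f|<1$, whose graph has mean curvature $G$.

\begin{Lemma}\label{lem:dirichlet}
Let $\bar H\in C^{0,\alpha}_{\rm loc}(I^+(o))$. For each $j\ge1$ there is a spacelike $u_j\in C^{2,\alpha}_{\rm loc}(B_j)\cap C(\overline{B_j})$ with $\M u_j=\Theta(q,u_j)$ in $B_j$ and $u_j=0$ on $\partial B_j$.
\end{Lemma}

\begin{proof}
Take $\Omega=\{|x|<\sinh j\}$ and the boundary value $\cosh j$. Every $1$-Lipschitz function with this boundary value has its graph in the compact set $\{|x|+e^{-j}\le x^0\le e^j-|x|\}\subset I^+(o)$. Apply the quoted result with $G=\bar H$ on that set, and extend $f$ by $\sqrt{1+|x|^2}$ outside $\Omega$.

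The extension is positive and $1$-Lipschitz, so each future timelike ray from $o$ meets its graph exactly once. The rays through $\h^m\setminus B_j$ meet the added part. Thus the graph over $\Omega$ is a radial graph over $B_j$, and its regularity follows from the implicit function theorem.
\end{proof}

\subsection{ALC hypersurfaces}
The asymptotic condition can be read off the height function.

\begin{Lemma}\label{lem:ALC}
Let $u\in C^1(\h^m)$ be spacelike. Then $\mathcal D(\Sigma_u)=I^+(o)$ if and only if $s-|u|\to\infty$.
\end{Lemma}

\begin{proof}
Let $\Sigma_u$ be ALC, and let $\gamma:\R\to\h^m$ be a geodesic with $\gamma(0)=E_0$. For each $b\in\R$, the curve $\sigma\mapsto(\gamma(\sigma),\sigma-b)$ is the intersection of a null line with $I^+(o)$, so it meets $\Sigma_u$. Therefore the increasing function $\sigma-u(\gamma(\sigma))$ maps onto $\R$. It follows that $s-u$ and $s+u$ increase to $\infty$ along every ray from $E_0$. The divergence is uniform, by monotonicity and compactness of the set of rays.

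Conversely, let $s-|u|\to\infty$. Since $\h^m$ is complete, an inextendible causal curve of $I^+(o)$ has the form $(q(t),t)$, $t\in\R$, with $q$ a $1$-Lipschitz map. From $s(q(t))\le|t|+C$ we get $|u(q(t))|<|t|$ for large $|t|$. So the increasing function $t-u(q(t))$ has a zero, which gives $I^+(o)\subset\mathcal D(\Sigma_u)$.

Finally, let $(x^0,x)\notin I^+(o)$ and write $x=|x|\xi$ with $|\xi|=1$. The null line through this point with direction $(1,\xi)$ misses $I^+(o)$. Hence the point is not in $\mathcal D(\Sigma_u)$.
\end{proof}

\subsection{Tempered weights}
Put $\beta:=1-\eps\in[\frac12,1)$. Condition \eqref{eq:T} implies
\begin{align}
KW(q,t+\tau)&\ge e^{\eps\tau}W(q,t)&&\text{for }\tau\ge0,\label{eq:T1}\\
W(q,t)&\le Ke^{\beta d(q,q')}W(q',t')&&\text{for }t'-t\ge d(q,q').\label{eq:T2}
\end{align}
By \eqref{eq:T1}, $W(q,t)\to0$ locally uniformly as $t\to-\infty$. Every $v\in\cS(W)$ satisfies $W(q,v)\ge1$. Hence $U_W$ is either identically $+\infty$ or finite and $1$-Lipschitz.

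Also by \eqref{eq:T1}, for each $b>0$ there is $C=C(b,K,\eps)$ such that adding $C$ maps $\cS(W)$ into $\cS(bW)$, and $\cS(bW)$ into $\cS(W)$. Thus
\begin{equation}\label{eq:scale}
U_W-C\le U_{bW}\le U_W+C .
\end{equation}
We shall use without comment that an a.e.\ bound $|Dv|\le G$, with $G$ continuous, bounds the local Lipschitz constant of $v$ at every point.

\section{Main estimates}\label{sec:estimates}

In this section $W$ is a tempered weight, and constants depend only on $m$, $K$ and $\eps$. We fix $r_0\ge1$ with $(m-1)(\coth r_0-1)\le\eps/2$, and set $r_1=r_0+1$.

\subsection{Height estimates}
For a continuous function $u$, put
\[
\lambda_u(p):=\frac{4mK}{\eps}\,W(p,u(p)+r_1),\qquad \mu_u(p,r):=\min_{\overline{B_r(p)}}u .
\]
Both the lower height bound and the gradient bound come from the following property at a point $p$:
\begin{equation}\label{eq:L}
\begin{gathered}
\lambda_u(p)\ge2,\\
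\mu_u(p,r_0+r)\ge\mu_u(p,r_0)-r\Big(1-\big(2e^{r_1}\lambda_u(p)\big)^{-2}\Big)\quad\text{for }0\le r\le1 .
\end{gathered}
\end{equation}
Note that \eqref{eq:L} is preserved under locally uniform limits.

\begin{Lemma}\label{lem:barrier}
Let $\Omega\supset\overline{B_{r_1}(p)}$ be bounded and open, and let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be spacelike with $\M u\le W(q,u)$. If $u+d(\cdot,p)>u(p)+r_1$ on $\partial\Omega$, then \eqref{eq:L} holds at $p$.
\end{Lemma}

\begin{proof}
Write $\rho=d(\cdot,p)$ and $\lambda=\lambda_u(p)$. The set $P=\{q\in\overline\Omega\,;\ u+\rho\le u(p)+r_1\}$ lies in $\Omega$, and \eqref{eq:T2} gives
\begin{equation}\label{eq:onP}
m\M u\le\frac\eps4\lambda e^{\beta\rho}\qquad\text{on }P .
\end{equation}

Consider first the smooth function $\psi_1=-\beta^{-1}\ln\cosh\beta\rho\le2-\rho$. By \eqref{eq:radial} with $a=-\sinh\beta\rho$, and since $\tanh\beta\rho\le\tanh\rho$,
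\[
m\M\psi_1=(m-\beta)\cosh\beta\rho-(m-1)\coth\rho\,\sinh\beta\rho\ge\eps\cosh\beta\rho\ge\frac\eps2e^{\beta\rho}.
\]
At a minimum point of $u-\psi_1$ on $\overline\Omega$ we have $u\le u(p)+\psi_1$, so this point is in $P$. There $\M u\ge\M\psi_1$, and \eqref{eq:onP} yields $\lambda\ge2$.

Next, for $\rho\ge r_0$, let $\psi_2$ be the radial function with $\psi_2(r_0)=0$ and $a=-\lambda e^{\beta\rho}$. By \eqref{eq:slope},
\[
\psi_2\le r_0-\rho+\frac1{4\beta\lambda^2}\le r_1-\rho .
\]
By \eqref{eq:radial} and the choice of $r_0$,
\[
m\M\psi_2\ge\lambda e^{\beta\rho}\big(m-\beta-(m-1)\coth\rho\big)\ge\frac\eps2\lambda e^{\beta\rho}.
\]
Suppose that the minimum of $u-\psi_2$ on $\overline\Omega\setminus B_{r_0}(p)$ is less than $\mu_u(p,r_0)$. It is then attained where $\rho>r_0$, and at a point of $P$ because $\mu_u(p,r_0)\le u(p)$. At that point $\M u\ge\M\psi_2$, against \eqref{eq:onP}.

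Hence $u\ge\mu_u(p,r_0)+\psi_2$ on $\overline\Omega\setminus B_{r_0}(p)$. Since $|a|\le\lambda e^{r_1}$ on $[r_0,r_1]$, the upper bound in \eqref{eq:slope} gives \eqref{eq:L}.
\end{proof}

\begin{Proposition}\label{prop:lower}
If $u:\h^m\to\R$ is $1$-Lipschitz and satisfies \eqref{eq:L} at every point, then $u\ge U_W-C$.
\end{Proposition}

\begin{proof}
The function $\mu=\mu_u(\cdot,r_0)$ is $1$-Lipschitz, and $u-r_0\le\mu\le u$. Moreover $\mu(p')\ge\mu_u(p,r_0+d(p,p'))$. So \eqref{eq:L} gives $|D\mu|\le1-(2e^{r_1}\lambda_u)^{-2}$ wherever $\mu$ is differentiable. By \eqref{eq:T1}, $2e^{r_1}\lambda_u(p)\le W(p,\mu(p)+C)$ for $C$ large. Thus $\mu+C\in\cS(W)$, and $U_W\le\mu+C\le u+C$.
\end{proof}

\begin{Proposition}\label{prop:upper}
Let $v\in\cS(W)$, $R>1$ and $\tau\in\R$. Let $u\in C^2(B_R)\cap C(\overline{B_R})$ be spacelike, with $\M u\ge W(q,u)-K$ in $B_R$ and $u\le R-\tau$ on $\partial B_R$. Then
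\[
u\le\max\{v,s-\tau\}+C\qquad\text{in }B_{R-1}.
\]
\end{Proposition}

\begin{proof}
Set $\tilde v=\frac1{2\eps}\ln\big(e^{2\eps v}+e^{2\eps(s-\tau)}\big)$, so that $0\le\tilde v-\max\{v,s-\tau\}\le C$. By \eqref{eq:T1},
\begin{equation}\label{eq:vtilde}
|D\tilde v|\le1-e^{-2\eps(\tilde v-v)}W(q,v)^{-2}\le1-\big(KW(q,\tilde v)\big)^{-2}\qquad\text{a.e.}
\end{equation}
Let $\nu(q)=\max_{\overline{B_1(q)}}u$, and let $p$ maximize $\nu-\tilde v$ on $\overline{B_{R-1}}$. It is enough to bound $T:=\nu(p)-\tilde v(p)$. If $p\in\partial B_{R-1}$, then $\nu(p)\le R-\tau+2\le\tilde v(p)+3$. So let $p\in B_{R-1}$ and $T\ge3$.

Put $\lambda=KW(p,\tilde v(p))\ge1$. On $B_1(p)$ we have $u\ge\tilde v(p)+T-2$, so \eqref{eq:T} gives
\[
\M u\ge K^{-2}e^{\eps(T-2)-1}\lambda-K .
\]
If $T$ exceeds a suitable constant, then $\M u>4\lambda$ on $B_1(p)$. We show that this is impossible.

Let $\psi$ be the smooth function of $\rho=d(\cdot,p)$ with $a=\lambda\sinh\rho$. On $B_1(p)$,
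\[
\M\psi=\lambda\cosh\rho+\sqrt{1+\lambda^2\sinh^2\rho}<4\lambda .
\]
Hence $u-\psi$ attains its maximum over $\overline{B_1(p)}$ at a boundary point $q$. As $\psi$ is increasing, $u(q)=\nu(p)$. By \eqref{eq:slope}, $\partial_\rho u(q)\ge\psi'(1)>1-\frac12\lambda^{-2}$.

On the other hand, let $\gamma$ be the geodesic with $\gamma(0)=p$ and $\gamma(1)=q$. The choice of $p$ and \eqref{eq:vtilde} give, as $r\downarrow0$,
\[
u(\gamma(1+r))-u(q)\le\nu(\gamma(r))-\nu(p)\le\tilde v(\gamma(r))-\tilde v(p)\le r(1-\lambda^{-2})+o(r).
\]
This contradicts the lower bound on $\partial_\rho u(q)$.
\end{proof}

\begin{Corollary}\label{cor:height}
Let $u\in C^2(\h^m)$ be spacelike, with $\Sigma_u$ ALC.
\begin{enumerate}[label=$(\roman*)$]
\item If $\M u\le W(q,u)$, then \eqref{eq:L} holds everywhere and $u\ge U_W-C$.
\item If $\M u\ge W(q,u)-K$, then $u\le U_W+C$.
\end{enumerate}
\end{Corollary}

\begin{proof}
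By Lemma \ref{lem:ALC}, $s\pm u\to\infty$. For $(i)$, apply Lemma \ref{lem:barrier} on a large ball, and then Proposition \ref{prop:lower}. For $(ii)$, apply Proposition \ref{prop:upper} with $\tau=\min_{\partial B_R}(s-u)$, let $R\to\infty$, and take the infimum over $v$.
\end{proof}

\subsection{Gradient estimates}
Property \eqref{eq:L} keeps chords of length $r_1$ away from null directions. The next lemma transfers this information to tangent vectors, losing only a constant factor.

\begin{Lemma}\label{lem:twopoint}
There are constants $r_2$ and $C$ with the following property. Let $\Lambda\ge1$, and let $u\in C^2(\overline{B_{r_2}(p)})$ be spacelike with $|\M u|\le\Lambda$. Suppose that
\[
u(x)-u(y)\le r_1-\Lambda^{-2}\qquad\text{for all }x,y\in\overline{B_{r_2}(p)}\text{ with }d(x,y)=r_1 .
\]
Then $w_u(p)\le C\Lambda$.
\end{Lemma}

\begin{proof}
Let $k=40m$, $g(r)=e^{kr}-1$ and $r_2=g(r_1)+r_1+1$. The function $\chi=\ln\cosh d(\cdot,p)$ satisfies $|D\chi|^2\le\min\{1,2\chi\}$ and $D^2\chi\le h$. Choose $\delta_0>0$ so that, on $(0,r_1]$,
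\[
\delta_0\,g\le1,\qquad \delta_0\,g'\le\tfrac1{16},\qquad 2\delta_0\,g(r)\coth r\le1 ,
\]
and set $\delta=\delta_0\Lambda^{-2}$. With $r=d(x,y)$, consider
\[
\Psi(x,y)=u(x)-u(y)-r+\delta g(r)-\delta\chi(x)
\]
on the compact set $\{\chi(x)\le g(r_1),\ r\le r_1\}$. On this set $x,y\in B_{r_2}(p)$.

If $\Psi\le0$, take $x=p$ and let $y\to p$. This gives $|Du(p)|\le1-k\delta$, hence $w_u(p)\le(k\delta_0)^{-1/2}\Lambda$. It remains to exclude a positive maximum of $\Psi$ at some $(x,y)$.

\smallskip
\noindent\textit{Step 1: first-order conditions.}
At such a point $r>0$ and $\chi(x)<g(r)$. The hypothesis on chords gives $r<r_1$. So the maximum is interior. Identify the tangent spaces at $y$ and $x$ by parallel transport, and let $\mathbf e$ be the direction of the geodesic from $y$ to $x$. Then
\[
Du(y)=(1-\delta g')\mathbf e,\qquad Du(x)=(1-\delta g')\mathbf e+\delta D\chi(x).
\]
Writing $w_x=w_u(x)$ and $w_y=w_u(y)$, and using $g'\ge1$, we get
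\begin{equation}\label{eq:wxy}
w_y^{-2}\le2\delta g',\qquad w_x^{-2}\le4\delta g' .
\end{equation}

\smallskip
\noindent\textit{Step 2: second-order conditions.}
Move $x$ and $y$ along geodesics with velocities $\xi$ and $\zeta$. Denoting by $\perp$ the component orthogonal to $\mathbf e$, the variations of the hyperbolic distance are
\[
\dot r=\langle\xi-\zeta,\mathbf e\rangle,\qquad
\ddot r=\big(|\xi^\perp|^2+|\zeta^\perp|^2\big)\coth r-\frac{2\langle\xi^\perp,\zeta^\perp\rangle}{\sinh r}\ge0 .
\]
Maximality therefore gives
\begin{equation}\label{eq:second}
D^2u(x)(\xi,\xi)-D^2u(y)(\zeta,\zeta)\le\ddot r-\delta g''\dot r^2+\delta|\xi|^2 .
\end{equation}
Summing over $\xi=\zeta$ in an orthonormal basis containing $\mathbf e$, we find
\[
\Delta u(x)-\Delta u(y)\le2(m-1)\tanh\tfrac r2+m\delta\le3m .
\]
Now take $\xi=X(x)$ and $\zeta=-X(y)$, where $X=w_uDu$. Then $\dot r\ge\frac12(w_x+w_y)$ and $\zeta^\perp=0$. Also $|\xi^\perp|^2\le2\delta^2g(r)w_x^2$, so $\ddot r\le\delta w_x^2$. As $g''\ge8$, the right-hand side of \eqref{eq:second} is at most
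\[
2\delta w_x^2-\tfrac14\delta g''(w_x^2+w_y^2)\le-\tfrac14\delta g''w_y^2\le-\frac{g''}{8g'}=-5m .
\]

\smallskip
\noindent\textit{Step 3: conclusion.}
Adding the two estimates and using \eqref{eq:nondiv}, we obtain
\[
\frac{\M u(x)}{w_x}-\frac{\M u(y)}{w_y}\le-2 .
\]
By \eqref{eq:wxy}, the left-hand side is at least $-4\Lambda\sqrt{\delta g'}\ge-1$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:tilt}
Let $u\in C^2(\overline{B_{r_1+r_2}(p)})$ be spacelike with $-K\le\M u\le W(q,u)$. Suppose that \eqref{eq:L} holds at every point of $\overline{B_{r_2}(p)}$. Then $w_u(p)\le W(p,u(p)+C)$.
\end{Proposition}

\begin{proof}
Let $W_0=W(p,u(p)+r_1+2r_2)$. By \eqref{eq:T2}, $W(x,u(x))+\lambda_u(x)\le CW_0$ on $\overline{B_{r_2}(p)}$. Since $\lambda_u\ge2$, it follows that $W_0\ge c$ and $|\M u|\le CW_0$ there. If $d(x,y)=r_1$, then \eqref{eq:L} at $x$ gives
\[
u(y)\ge\mu_u(x,r_1)\ge u(x)-r_1+\big(2e^{r_1}\lambda_u(x)\big)^{-2}.
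\]
So Lemma \ref{lem:twopoint} applies with $\Lambda=CW_0$. The multiplicative constant is absorbed by \eqref{eq:T1}.
\end{proof}

\section{Proofs of Theorem \ref{thm:main}, Theorem \ref{thm:model} and Theorem \ref{thm:rates}}\label{sec:existence}

We begin with an existence result in which the upper and lower bounds on $\Theta$ need not be comparable.

\begin{Proposition}\label{prop:existence}
Let $\bar H\in C^{0,\alpha}_{\rm loc}(I^+(o))$ satisfy $W_--K\le\Theta\le W_+$, where $W_\pm$ are tempered weights. If
\[
s-U_{W_-}\to\infty\qquad\text{and}\qquad s+U_{W_+}\to\infty ,
\]
then a subsequence of the functions $u_j$ of Lemma \ref{lem:dirichlet} converges in $C^2_{\rm loc}$ to a solution $u\in C^{2,\alpha}_{\rm loc}(\h^m)$ of \eqref{eq:P}.
\end{Proposition}

\begin{proof}
Fix $v\in\cS(W_-)$ and a compact set $E\subset\h^m$. Proposition \ref{prop:upper} with $R=\tau=j$ gives $u_j\le v+C$ on $E$ for large $j$, with $C$ independent of $v$ and $E$. Consequently, for large $j$ and all $p\in E$,
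\[
u_j+d(\cdot,p)\ge j-s(p)>u_j(p)+r_1\qquad\text{on }\partial B_j .
\]
By Lemma \ref{lem:barrier}, $u_j$ satisfies \eqref{eq:L} on $E$ with the weight $W_+$. The inequality $\lambda_{u_j}\ge2$ and \eqref{eq:T1} then bound $u_j$ from below on $E$. As $E$ is arbitrary, Proposition \ref{prop:tilt} shows that the tilts $w_{u_j}$ are locally uniformly bounded.

On each compact set the equations are thus uniformly elliptic, with uniformly bounded right-hand sides. The interior H\"older estimate for the gradient \cite[Theorem 13.1]{GT} and the Schauder estimates give local $C^{2,\alpha}$ bounds. A subsequence therefore converges in $C^2_{\rm loc}$ to a spacelike solution $u$ of $\M u=\Theta(q,u)$.

The limit satisfies \eqref{eq:L} everywhere, and $u\le v+C$ for every $v\in\cS(W_-)$. By Proposition \ref{prop:lower},
\[
U_{W_+}-C\le u\le U_{W_-}+C .
\]
Hence $s-|u|\to\infty$, and $\Sigma_u$ is ALC by Lemma \ref{lem:ALC}.
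\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $W_-=K^{-1}W$ and $W_+=KW$, and recall \eqref{eq:scale}. Sufficiency follows from Proposition \ref{prop:existence}. If $u$ is any solution, Corollary \ref{cor:height} shows that $U_W$ is finite and $|u-U_W|\le C$. Necessity then follows from Lemma \ref{lem:ALC}. The bound on $w_u$ follows from Corollary \ref{cor:height}$(i)$, Proposition \ref{prop:tilt} and \eqref{eq:T1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CIM}]
Replace $\bar H(e^tq)$ by $\bar H(e^{t^*}q)$, where $t^*$ is the point of $[\ln l,\ln L]$ nearest to $t$. Then $|\bar H|\le\Lambda$ for some $\Lambda$, and
\[
L^{-1}e^t-(1+\Lambda L)\le\Theta\le\Lambda e^t .
\]
The weight $W=be^t$ is tempered and has $U_W=-\ln b$, so Proposition \ref{prop:existence} applies.

We have $\M u_j\le1$ at an interior maximum of $u_j$, and $\M u_j\ge1$ at an interior minimum. Since $\Theta>1$ for $t>\ln L$ and $\Theta<1$ for $t<\ln l$, it follows that $\ln l\le u_j\le\ln L$. The limit obeys the same bounds, so it solves the original problem. Its tilt is bounded by Proposition \ref{prop:tilt}.
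\end{proof}

Next we compute $U_W$ in the model case.

\begin{Lemma}\label{lem:V}
Let $\cH$ be positive and continuous and satisfy \eqref{eq:A} for some $A\ge0$, and let $W=e^t\cH(q)$.
\begin{enumerate}[label=$(\roman*)$]
\item $2V\le e^{2U_W}\le CV$, with $C=C(K,A)$.
\item If $\cH$ is essentially radial, each condition in \eqref{eq:V} is equivalent to the corresponding condition in \eqref{eq:rad}.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(i)$ Writing $e^{2v}=2F$, the condition $v\in\cS(W)$ becomes
\begin{equation}\label{eq:HJ}
|DF|\le2F-\cH^{-2}.
\end{equation}
Along a ray $\gamma$ this gives $(e^{-2\sigma}F(\gamma))'\le-e^{-2\sigma}\cH(\gamma)^{-2}$. Integrating, we get $F\ge V$, which is the first inequality.

Define $V^*$ like $V$, but with the supremum over all $1$-Lipschitz paths $\gamma:[0,\infty)\to\h^m$ starting at $q$. We claim that $V^*\le CV$. For such a path, $\sigma-d(q,\gamma(\sigma))$ is non-negative and non-decreasing. For $k=0,1,\dots$, let $I_k$ be the interval on which it lies in $[k,k+1)$. If $\sigma\le\sigma'$ belong to $I_k$, then
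\[
d(q,\gamma(\sigma))+d(\gamma(\sigma),\gamma(\sigma'))\le\sigma'-k\le d(q,\gamma(\sigma'))+1 .
\]
Since hyperbolic triangles are thin, $\gamma(\sigma)$ is within a universal distance of the segment $[q,\gamma(\sigma')]$. Hence $d(\gamma(\sigma),\bar\gamma(\sigma-k))\le C$, where $\bar\gamma$ is a ray from $q$ through $\gamma(\sigma')$. Using \eqref{eq:A} and letting $\sigma'\to\sup I_k$, we obtain
\[
\int_{I_k}e^{-2\sigma}\cH(\gamma)^{-2}\,d\sigma\le Ce^{-2k}V(q).
\]
Summing over $k$ proves the claim.

We may assume that $V$, and thus $V^*$, is finite at some point. Let $\gamma$ be the segment from $q$ to $q'$, of length $r$. Concatenating paths gives
\[
V^*(q)\ge\int_0^re^{-2\sigma}\cH(\gamma)^{-2}\,d\sigma+e^{-2r}V^*(q').
\]
So $V^*$ is finite everywhere and $\frac12\ln V^*$ is $1$-Lipschitz. Letting $q'\to q$ shows that $V^*$ satisfies \eqref{eq:HJ} at its points of differentiability. Therefore $e^{2U_W}\le2V^*\le CV$.

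$(ii)$ We may assume that $\cH=\kappa(s)$. Extend $\kappa$ evenly, and for $r\ge0$ set
\[
V_+(r)=\int_r^\infty\frac{e^{-2(\sigma-r)}}{\kappa(\sigma)^2}\,d\sigma,\qquad
V_-(r)=\int_{-1}^r\frac{e^{-2(r-\sigma)}}{\kappa(\sigma)^2}\,d\sigma,\qquad V_1=V_++V_- .
\]
The outward and inward radial rays show that $V\ge V_\pm(s)$. If $V_1$ is finite, then $V_1'=2(V_+-V_-)$, and \eqref{eq:A} gives
\[
2V_1-|V_1'|=4\min\{V_+,V_-\}\ge c\kappa^{-2}.
\]
Thus $V_1(s)/c$ satisfies \eqref{eq:HJ}, and so it dominates $V$. In all cases,
\begin{equation}\label{eq:V1}
V\asymp V_1(s)=\int_{-1}^\infty e^{-2|s-\sigma|}\kappa(\sigma)^{-2}\,d\sigma .
\end{equation}
If the first integral in \eqref{eq:rad} diverges, then $V_1\equiv\infty$. If it converges, then $e^{-2r}V_1(r)\to0$ by dominated convergence. Finally, $e^{2r}V_1(r)\to\int_{-1}^\infty e^{2\sigma}\kappa^{-2}d\sigma$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
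The weight $W=\Theta=e^t\cH(q)$ satisfies \eqref{eq:T} with $\eps=\min\{\frac12,2-A\}$. The criterion, the estimates and the equivalence with \eqref{eq:rad} follow from Theorem \ref{thm:main} and Lemma \ref{lem:V}. If $A<1$, then \eqref{eq:A} gives $V\asymp\cH^{-2}$ and $|\ln\cH|\le As+C$, so \eqref{eq:V} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Each of the four radial functions $\kappa(s)$ in the statement satisfies \eqref{eq:A} with $A=\frac32$, so $W=e^t\kappa(s)$ is tempered. By Lemma \ref{lem:V}, $s-U_W\to\infty$ exactly when the first condition in \eqref{eq:rad} holds, and $s+U_W\to\infty$ exactly when the second holds.

In $(i)$, the lower bound satisfies the first condition and the upper bound satisfies the second. So Proposition \ref{prop:existence} applies.

In the first case of $(ii)$, enlarge $c_2$ so that the bound holds everywhere. Corollary \ref{cor:height}$(i)$ and Lemma \ref{lem:ALC} give $s-U_W\to\infty$. This is false, because $\int_0^\infty(1+\sigma)^{-1}d\sigma=\infty$. In the second case, $\M u\ge W(q,u)-K$ everywhere if $K$ is large. Corollary \ref{cor:height}$(ii)$ and Lemma \ref{lem:ALC} give $s+U_W\to\infty$. This is false, because $\int_0^\infty(1+\sigma)^{-2\theta}d\sigma<\infty$.
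\end{proof}

\section{Proofs of Theorem \ref{thm:optimal} and Theorem \ref{thm:uniqueness}}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Lemma \ref{lem:V} is valid for $A=2$, so we may work with \eqref{eq:rad} and \eqref{eq:V1}.

$(i)$ We construct $\cH_1=\kappa(s)$ together with a radial solution. By \eqref{eq:radial}, the equation is
\[
u'=\frac a{\sqrt{1+a^2}},\qquad a'=me^u\kappa-(m-1)a\coth s-m\sqrt{1+a^2}.
\]
Its solutions do not blow up at finite $s$. Choose $s_0$ with $(m-1)(\coth s_0-1)\le\frac12$, and put $\kappa=1$ and $u=a=0$ on $[0,s_0]$. From there on, keeping $\kappa$ continuous, alternate the following two phases.

In the first phase, $\kappa'=-2\kappa$. If it were continued forever, we would have $e^s\kappa\to0$ and $e^u\kappa\to0$. Since $a'\le me^u\kappa-\frac12\sqrt{1+a^2}$, we would also have $a\to-\infty$. We end this phase after a unit interval on which $a\le0$ and $e^s\kappa\le1$.

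In the second phase, $\kappa'=2\kappa$. Since $u'>-1$, we have $e^u\kappa\ge ce^s$, where $c>0$ depends on the start of the phase. Wherever $a\le0$, the equation gives $a'\ge mce^s-m+a$, that is,
\[
(e^{-s}a)'\ge mc-me^{-s}.
\]
If this phase were continued forever, $a$ would therefore become and remain positive. We end it after a unit interval on which $a\ge0$.

Each phase has length at least $1$, so $\kappa$ and $u$ are defined on $[0,\infty)$. The increasing functions $s-u$ and $s+u$ each gain at least $1$ in every cycle, so $\Sigma_u$ is ALC by Lemma \ref{lem:ALC}. Every cycle also contributes at least $1$ to $\int e^{-2\sigma}\kappa^{-2}d\sigma$. Hence $V\equiv\infty$.

\smallskip
$(ii)$ Define $s_0=0$, $R_j=e^{3s_j}$ and $s_{j+1}=16R_j$, and let $\cH_2=\kappa(s)$ with
\[
\ln\kappa(s)=2\min_j|s-s_j| .
\]
Then $\kappa\ge1$, and $\kappa\le e^2$ on each $[s_j,s_j+1]$, so \eqref{eq:rad} holds. Suppose that $u$ solves \eqref{eq:P}; we do not assume that $u$ is radial. Since $\M u\ge e^u$, Corollary \ref{cor:height}$(ii)$ with $W=e^t$ shows that $u$ is bounded above.

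Let $R=R_j$ with $j$ large. For $R\le s\le8R$ we have $\kappa=e^{2(s-s_j)}$ and $u\ge u(E_0)-s$. Hence
\[
\M u\ge e^{u(E_0)}R^{-2/3}e^s\qquad\text{on }B_{8R}\setminus B_R .
\]
Choose a smooth non-increasing function $b$ with $b=1$ on $[0,R]$, $b=-1/R$ on $[2R,8R]$, and $|b'|\le2/R$. Let $\psi$ be the function of $s$ with $a=-b\sinh s$. By \eqref{eq:radial},
\[
\M\psi=-\frac{b'}m\sinh s+\sqrt{1+b^2\sinh^2s}-b\cosh s .
\]
This vanishes on $B_R$, and it is at most $4e^s/R$ on $B_{8R}\setminus B_R$. So $\M\psi<\M u$ on $B_{8R}$ for large $j$, and $u-\psi$ attains its maximum on $\partial B_{8R}$.

On $[2R,8R]$ we have $a\ge1$, so $\psi'\ge\frac12$. Thus $\psi(8R)-\psi(0)\ge3R-2R$, and $\max_{\partial B_{8R}}u\ge u(E_0)+R$. Letting $j\to\infty$ contradicts the upper bound on $u$.
\end{proof}

For uniqueness we deform one solution by a conformal map. This keeps it spacelike, however large its tilt is.

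\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Let $u_1,u_2$ be solutions. By Theorem \ref{thm:model}, $\varphi=u_1-u_2$ is bounded. By symmetry, it is enough to exclude $\delta:=\sup\varphi>0$. Put
\[
\omega:=\M u_2=e^{u_2}\cH\asymp\cH\sqrt V .
\]
Then $w_{u_2}\le C\omega$. By \eqref{eq:A}, $\omega\asymp\omega(p)$ on $B_2(p)$, uniformly in $p$.

\smallskip
\noindent\textit{Step 1: choice of a point.}
By hypothesis the metric $\omega^{-4}h$ is complete. For every $\tau>0$, Ekeland's principle \cite{Eke} gives a point $p$ with $\varphi(p)\ge\delta/2$ and $\varphi\le\varphi(p)+\tau\operatorname{dist}_{\omega^{-4}h}(\cdot,p)$. In particular,
\begin{equation}\label{eq:ekeland}
\varphi\le\varphi(p)+C\tau\,\omega(p)^{-2}\qquad\text{on }\overline{B_1(p)} .
\end{equation}
No constant below depends on $p$ or $\tau$.

\smallskip
\noindent\textit{Step 2: a conformal deformation.}
With $\rho=d(\cdot,p)$ and $\bar t=t-u_2(p)$, consider the vector field
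\[
Z=(\cosh\bar t\cosh\rho-1)\,\partial_t+\sinh\bar t\;D\cosh\rho .
\]
Since $D^2\cosh\rho=(\cosh\rho)h$, it is a conformal Killing field of $h-dt^2$, and hence of $\eta$. It vanishes at $(p,u_2(p))$. Elsewhere it is future-pointing and causal, because $\cosh(\bar t\pm\rho)\ge1$.

For small $|b|$, its flow $\Phi_b$ is defined on $\{\rho\le3,\ |\bar t|\le3\}$. There $\Phi_b^*\eta=e^{2\phi}\eta$, and in the metric $h+dt^2$ the displacement, $|\phi|$ and $|d\phi|$ are at most $C|b|$.

Let $b>0$ be small. The function $(t-u_2)\circ\Phi_{-b}$ has positive $t$-derivative, since $\Phi_{-b}$ preserves future timelike vectors. It differs from $t-u_2$ by at most $Cb$. Over a neighbourhood of $\overline{B_1(p)}$, its zero set is therefore the graph of a $C^2$ function $\tilde u$, with $|\tilde u-u_2|\le Cb$ and $\tilde u(p)=u_2(p)$. This graph is the image under $\Phi_b$ of a piece of $\Sigma_{u_2}$, so it is spacelike.

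For $\frac12\le\rho\le2$ we have
\[
Z(t-u_2)\ge(\cosh\tfrac12-1)(1-|Du_2|)\ge c\,\omega(p)^{-2}.
\]
Integrating along the flow, we obtain
\begin{equation}\label{eq:raise}
\tilde u\ge u_2+cb\,\omega(p)^{-2}\qquad\text{on }\partial B_1(p).
\end{equation}

Let $(q,\tilde u(q))=\Phi_b(q',u_2(q'))$, so that $d(q,q')\le Cb$. The conformal transformation law of the mean curvature says that $H_{\tilde u}(q)$ is the value of $e^{-\phi}(H_{u_2}+N\phi)$ at $(q',u_2(q'))$. Here $N=e^{-u_2}w_{u_2}(\partial_t+Du_2)$ is the unit normal. Since $w_{u_2}\le C\omega$, this gives
\begin{equation}\label{eq:Mtilde}
\M\tilde u(q)\le e^{Cb}\omega(q').
\end{equation}

\smallskip
\noindent\textit{Step 3: conclusion.}
Given $b$, take $\tau$ much smaller than $b$. By \eqref{eq:ekeland} and \eqref{eq:raise}, $u_1-\tilde u<\varphi(p)=(u_1-\tilde u)(p)$ on $\partial B_1(p)$. So $u_1-\tilde u$ has an interior maximum point $q\in B_1(p)$. There $u_1(q)\ge u_2(q')+\delta/2-Cb$ and $\M u_1(q)\le\M\tilde u(q)$. By \eqref{eq:Mtilde},
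\[
\frac\delta2\le Cb+\ln\cH(q')-\ln\cH(q).
\]
As $b\to0$, this contradicts the uniform continuity of $\ln\cH$.

\smallskip
\noindent\textit{Step 4: the two special cases.}
If $A<1$, then $\cH^2V\asymp1$ and the integral condition holds.

If $\cH$ is essentially radial, then by \eqref{eq:V1} it suffices to show that $f=\kappa^{-2}/V_1$ is not integrable on $(0,\infty)$. The function $y=V_-/V_1\in(0,1)$ satisfies
\[
y'=f-4y(1-y),\qquad(\ln V_1)'=2-4y .
\]
If $f$ were integrable, then so would be $y(1-y)$, and $y$ would converge to $0$ or to $1$. In the first case $y$ is integrable, so $e^{-2r}V_1(r)$ has a positive limit. In the second case $1-y$ is integrable, so $e^{2r}V_1(r)$ has a finite limit. Both conclusions contradict \eqref{eq:V}.
\end{proof}

\end{document}
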